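\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\d{\partial}
\def\op{{\rm op}}
\def\cN{{\mathcal N}}
\def\cG{{\mathcal G}}
\def\re{{\rm Re}\,}
\newcommand{\jb}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{hypo}[prop]{Assumption}

\title{On Gevrey well-posedness for a model of weakly hyperbolic systems:\\ a proof by an exact symmetrizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Morisse's energy estimate for a model of nonlinear, weakly hyperbolic $2\times2$ systems, for all Gevrey indices $\sigma$ in $[1/2,1)$. The original argument inverts a symbol and uses a Weyl--H\"ormander calculus adapted to the degeneracy. We invert the corresponding operator instead. The resulting symmetrizer is exact, and the linear estimate reduces to three applications of Young's inequality. The proof needs no special form for the nonnegative coefficient, and it also gives existence and uniqueness.
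\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns the forward Cauchy problem for
\begin{equation}\label{system}
\d_tu=A\,\d_xu+F(t,x,u)u,\qquad A=\begin{pmatrix}0&1\\ a(t,x)&0\end{pmatrix},
\end{equation}
where $x\in\R$, $u\in\R^2$, $a\ge0$, and the matrix $F$ is analytic in $u$. At a zero of $a$, the matrix $A$ is a Jordan block. Morisse \cite{M1} considered $a=(t+|x-x_0|^2)e(t,x)$, which models the hyperbolic side of a transition to ellipticity. His Theorem~1 is an energy estimate in Gevrey spaces of index $\sigma\ge1/2$. Our purpose is to prove that estimate by simpler means.

\subsection{Background: on weakly hyperbolic equations}

For $\d_t^2v=a(t)\d_x^2v$, Colombini, Jannelli and Spagnolo \cite{CJS} replace $a$ by $a+|\xi|^{-c}$ in the energy and pay for the error with a Gevrey weight. Linear second-order equations whose coefficients also depend on $x$ were treated by Nishitani \cite{Ni} and, in an abstract setting, by D'Ancona \cite{DA}. Colombini and Nishitani \cite{CN1,CN2} use the Weyl--H\"ormander calculus of the metric
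\begin{equation}\label{metric}
h^{-1}dx^2+\jb\xi^{-2}d\xi^2,\qquad h=a+\jb\xi^{-c},\qquad \jb\xi=(1+\xi^2)^{1/2}.
\end{equation}
For general linear systems, Colombini, Nishitani and Rauch \cite{CNR} build a symmetrizer from a Lyapunov function, in a narrower range of Gevrey indices.

\subsection{Background: on the approximate symmetrizer}

The energy of \cite{M1} is defined by the operator with symbol ${\rm diag}(1,b)$, where $b=h^{-1/2}$. This operator symmetrizes the system only up to remainders. To control them, \cite{M1} proves that the metric \eqref{metric} is admissible, estimates $b$ in the associated symbol classes, constructs a parametrix of $\op(b)$ to arbitrary order, and computes subprincipal symbols. It also relies on the conjugation theorem of \cite{M2}.

\subsection{Current result}

We invert the operator $H=\op(h)$ rather than its symbol. If $\d_tv_1=\d_xv_2$ and $\d_tv_2=H\d_xv_1$, then formally
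\[
\frac d{dt}\Big(|v_1|_{L^2}^2+(H^{-1}v_2,v_2)\Big)=-(\d_ta\,w,w),\qquad w=H^{-1}v_2,
\]
with no remainder. We need no symbolic description of $H^{-1}$. Once $v_2$ is written as $Hw$, the linear error terms are quadratic expressions in $v_1$ and $w$ that contain only $a$, $\d_ta$ and Fourier multipliers. None of the tools of the previous subsection is used. Pseudo-differential operators appear only because the statement contains $\op(b)$: the textbook $S_{1,1/2}$ calculus serves once, at fixed time, to compare the two energies.

Several ingredients are borrowed. The regularization of $a$ comes from \cite{CJS}. The first-order expansion of the conjugated coefficient, the use of Glaeser's inequality \cite{Gl} and the symbol bounds for $h$ are as in \cite{CN2,M1}. Norms defined by duality are classical for hyperbolic equations \cite{La,LM}. The identity in Section~\ref{sec.E1} is the one behind the IMS localization formula. Spectral truncation is used for existence in \cite{CNR}, and Lemma~\ref{lem.product} is a variant of product estimates in \cite{BMM,M2}. To our knowledge, the use of $H^{-1}$ as a symmetrizer for \eqref{system} is new.

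\section{Main assumptions and results}

Fix $\sigma\in[1/2,1)$. We write $\hat f(\xi)=\int e^{-ix\xi}f\,dx$ and use the Weyl quantization
\[
\op(p)f(x)=\frac1{2\pi}\iint e^{i(x-y)\xi}\,p\Big(\frac{x+y}2,\xi\Big)f(y)\,dy\,d\xi .
\]
With $D=\op(\jb\xi)$, set
\[
|f|_m=|D^mf|_{L^2},\qquad \|f\|_{\tau,m}=|e^{\tau D^\sigma}f|_m,\qquad
W_\tau(f)=\frac1{2\pi}\int e^{\sigma\tau\jb\xi^\sigma}|\hat f(\xi)|\,d\xi .
\]
The Gevrey space $\cG^\sigma_\tau$ has norm $\|\cdot\|_{\tau,0}$, and $(\cdot,\cdot)$ is the $L^2$ scalar product. For $\tau\ge0$, the norm $W_\tau$ is submultiplicative and dominates the sup norm. Since $\sigma<1$, the Cauchy--Schwarz inequality gives, for each $\tau_1>0$,
\begin{equation}\label{wiener}
W_\tau(f)+W_\tau(\d_xf)\le C_{\tau_1}\|f\|_{\tau,0},\qquad \tau\ge\tau_1 .
\end{equation}

\begin{hypo}[The coefficient $a$]\label{hyp.a}
The function $a$ is nonnegative and belongs to $C^2([0,T'];G^{1/\sigma}_R)$. Here $G^{1/\sigma}_R$ consists of the functions supported in a fixed bounded interval for which the norm $\sup_k R^{-k}k!^{-1/\sigma}|\d_x^kf|_{L^\infty}$ is finite.
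\end{hypo}

We fix $0<T<T'$ and $0<\tau_0<\underline\tau:=R^{-\sigma}/\sigma$. By Leibniz' formula, the coefficient $(t+|x-x_0|^2)e(t,x)$ of \cite{M1} satisfies Assumption~\ref{hyp.a} with the same $R$ as $e$. Its nonnegativity is required there for $b$ to be defined.

\begin{hypo}[The nonlinearity $F$]\label{hyp.F}
We have $F=\sum_{k\in\N^2}F_k(t,x)u^k$, with $F_k$ measurable in $t$. With $M_k=\sup_t\|F_k(t)\|_{\tau_0,0}$, the series $\sum M_k\rho^{|k|}$ has radius of convergence $\rho_*\in(0,\infty]$.
\end{hypo}

In \cite{M1} the $M_k$ are bounded, so that $\rho_*\ge1$. We take $c=2(1-\sigma)$, the value selected in \cite{M1}, and use the same energy:
\[
E(\tau,u(t))=\tfrac12\big|e^{\tau D^\sigma}u_1(t)\big|_0^2+\tfrac12\big|\op(b(t))\,e^{\tau D^\sigma}u_2(t)\big|_0^2,
\qquad b=\big(a+\jb\xi^{-c}\big)^{-1/2}.
\]
A \emph{Gevrey solution} is a solution of \eqref{system} that is continuous in time with values in $\cG^\sigma_{\tau_1}$ for some $\tau_1>0$.

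\begin{theo}\label{main}
Let $u_0\in\cG^\sigma_{\tau_0}$ have compact support, with $E_0:=E(\tau_0,u_0)<\infty$ and $W_{\tau_0}(u_0)<\rho_*$. There is $\bm\tau>0$ such that, with $T_*=\min(T,\tau_0/\bm\tau)$, system \eqref{system} has a Gevrey solution $u$ on $[0,T_*]$ with $u(0)=u_0$, and
\begin{equation}\label{estimate}
E(\tau_0-\bm\tau t,u(t))\le C\,E(\tau_0,u_0),\qquad 0\le t\le T_* .
\end{equation}
Every Gevrey solution with datum $u_0$ coincides with $u$ where both are defined.

The constant $C$ depends only on $\sigma,\tau_0,T,a$ and an interval containing the support of $u_0$. The rate $\bm\tau$ depends in addition on $F$ and on bounds for $E_0$ and $W_{\tau_0}(u_0)$.
\end{theo}

Estimate \eqref{estimate} is Theorem~1 of \cite{M1}. A few comments relate the two statements.
\begin{itemize}
\item The condition $W_{\tau_0}(u_0)<\rho_*$ makes explicit that the series for $F(u)$ must converge, which is tacit in \cite{M1}. It is void when $\rho_*=\infty$. In particular, a solution of any size for which $F(t,x,u(t,x))$ is bounded in $\cG^\sigma_{\tau_0}$ is covered, because it solves a linear system.
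\item The argument of \cite{M1} takes $\d_ta$ to be positive and $\op(b)$ to be invertible. We assume neither. The extension to general $a\ge0$ was anticipated in a remark there.
\item The quantization in \cite{M1} is written with the phase $2\pi(x-y)\xi$. The dilation $(t,x)\mapsto2\pi(t,x)$ converts it to ours and preserves the assumptions.
\end{itemize}

\section{Proof of the energy estimate}

Put
\[
\mu=1-\sigma,\qquad s=\sigma/2,\qquad H=a+D^{-2\mu},\qquad \theta=\max(-\d_ta,0).
\]
Then $1-s-\mu=s$, and the hypothesis $\sigma\ge1/2$ reads $\mu\le\sigma$. By the elementary Lemma~\ref{lem.glaeser}, there is $\tau'>\tau_0$ such that, for $t\in[0,T]$,
\begin{equation}\label{facts}
(\d_xa)^2+\theta^2\le Ca,\qquad |\hat\theta(\zeta)|\le C\jb\zeta^{-2},\qquad |\hat a(\zeta)|\le Ce^{-\tau'|\zeta|^\sigma}.
\end{equation}
We say that an operator $L$ has kernel $\ell$ if $\widehat{Lf}(\xi)=\frac1{2\pi}\int\ell(\xi,\eta)\hat f(\eta)\,d\eta$. Young's inequality shows that
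\begin{equation}\label{young}
|\ell(\xi,\eta)|\le G(\xi-\eta)\jb\xi^p\jb\eta^q\quad\Longrightarrow\quad |(Lf,g)|\le|G|_{L^1}|f|_q|g|_p .
\end{equation}
We also use $|\jb\xi^\sigma-\jb\eta^\sigma|\le|\xi-\eta|^\sigma$ and Peetre's inequality $\jb\xi^m\le C_m\jb{\xi-\eta}^{|m|}\jb\eta^m$.

\subsection{Derivatives of the energy}

Let $P$ be the orthogonal projection of $L^2$ onto the space $X$ of functions with spectrum in $[-n,n]$. On $X$, the operator $H_n=PH$ is bounded, self-adjoint and at least $\jb n^{-2\mu}$, hence invertible. All constants below are independent of $n$.

Let $u$ be a Lipschitz function from a subinterval of $[0,T]$ to $X^2$ such that
\begin{equation}\label{linear}
\d_tu=P(A\d_xu+f).
\end{equation}
Time derivatives are taken almost everywhere. We regard $\tau\in[0,\tau_0]$ as a second variable and set
\[
v=e^{\tau D^\sigma}u,\qquad g=e^{\tau D^\sigma}f,\qquad w=H_n^{-1}v_2,\qquad N(t,\tau)=|v_1|_0^2+(v_2,w).
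\]
Since $(v_2,w)=(Hw,w)$ and $D^{-2\mu}\le H\le C$, we have
\begin{equation}\label{lowerN}
|v|_0^2+|w|_{-\mu}^2\le CN .
\end{equation}

\begin{prop}\label{prop.key}
There are constants $C_0,C>0$ such that $\cN=e^{C_0\tau}N$ satisfies
\[
|v|_s^2\le C\,\d_\tau\cN,\qquad \d_t\cN\le C\big(\d_\tau\cN+|g|_s^2\big).
\]
In particular, $\cN$ is nondecreasing in $\tau$.
\end{prop}

To prove this, write $a^{(\tau)}=e^{\tau D^\sigma}ae^{-\tau D^\sigma}$, so that
\[
\d_\tau v=D^\sigma v,\qquad \d_tv_1=\d_xv_2+Pg_1,\qquad \d_tv_2=P\big(a^{(\tau)}\d_xv_1+g_2\big).
\]
Because $v_2=PHw$ and $\d_xv_1\in X$, we have the exact identity
\[
\re(\d_xv_2,v_1)=-\re(H\d_xv_1,w).
\]
Therefore $\d_\tau N=2{\rm E}_1$ and $\d_tN=2{\rm E}_2+{\rm E}_3+2{\rm E}_4$, where
\begin{align*}
{\rm E}_1&=|v_1|_s^2+\re(D^\sigma Hw,w),&
{\rm E}_2&=\re\big((a^{(\tau)}-H)\d_xv_1,w\big),\\
{\rm E}_3&=-(\d_ta\,w,w),&
{\rm E}_4&=\re(g_1,v_1)+\re(g_2,w).
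\end{align*}
We compare each term with
\[
\Gamma^2=|v_1|_s^2+|\sqrt a\,z|_0^2+|z|_{-\mu}^2,\qquad z=D^sw .
\]
Note that $|w|_{-s}=|z|_{-\sigma}\le\Gamma$, since $\mu\le\sigma$.

\subsubsection{The term ${\rm E}_1$}\label{sec.E1}

We have ${\rm E}_1=\Gamma^2+(Lw,w)$, where $L=\frac12(D^\sigma a+aD^\sigma)-D^saD^s$ has kernel
\[
\tfrac12\,\hat a(\xi-\eta)\big(\jb\xi^s-\jb\eta^s\big)^2 .
\]
As $s-1\le-\mu$, the mean value theorem and Peetre's inequality bound the square by $C\jb{\xi-\eta}^4\jb\xi^{-\mu}\jb\eta^{-\mu}$. By \eqref{young} and \eqref{lowerN}, ${\rm E}_1\ge\Gamma^2-CN$. Taking $C_0=2C$ gives
\begin{equation}\label{E1}
\d_\tau\cN\ge2\Gamma^2 .
\end{equation}

\subsubsection{The term ${\rm E}_2$}

Let $y=\d_xv_1$. Then $|y|_{-s-\mu}\le|v_1|_s\le\Gamma$, so $|(D^{-2\mu}y,w)|\le|y|_{-s-\mu}|z|_{-\mu}\le\Gamma^2$.

It remains to bound $(D^{-s}(a^{(\tau)}-a)y,z)$. The operator in this expression has kernel $\hat a(\xi-\eta)k(\xi,\eta)$, where
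\[
k(\xi,\eta)=\jb\xi^{-s}\big(e^{\phi(\xi)-\phi(\eta)}-1\big),\qquad \phi(\xi)=\tau\jb\xi^\sigma .
\]
Since $|\phi'|\le C\jb\xi^{-\mu}$ and $|\phi''|\le C\jb\xi^{-1-\mu}$, we have $|\d_\xi^2k|\le Ce^{\tau_0|\xi-\eta|^\sigma}\jb\xi^{-s-2\mu}$. Taylor's formula at $\xi=\eta$ and Peetre's inequality give
\[
k=(\xi-\eta)p(\eta)+r,\qquad |r|\le C\jb{\xi-\eta}^4e^{\tau_0|\xi-\eta|^\sigma}\jb\xi^{-\mu}\jb\eta^{-s-\mu},
\]
where $p(\eta)=\jb\eta^{-s}\phi'(\eta)=O(\jb\eta^{-s-\mu})$.

The first part of the kernel is that of $-i(\d_xa)\,\op(p)$. By \eqref{facts}, it contributes at most
\[
C|y|_{-s-\mu}|(\d_xa)z|_0\le C\Gamma\,|\sqrt a\,z|_0 .
\]
By \eqref{young} and the decay of $\hat a$, the second part contributes at most $C|y|_{-s-\mu}|z|_{-\mu}$. Hence $|{\rm E}_2|\le C\Gamma^2$.

\subsubsection{The terms ${\rm E}_3$ and ${\rm E}_4$}

Let $\chi$ be either $a$ or $\theta$. By \eqref{facts}, $\chi^2\le Ca$ and $|\zeta|^\sigma\hat\chi(\zeta)$ is bounded in $L^1$. The kernel of $[D^s,\chi]$ is $\hat\chi(\xi-\eta)(\jb\xi^s-\jb\eta^s)$, and
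\[
\big|\jb\xi^s-\jb\eta^s\big|=\frac{|\jb\xi^\sigma-\jb\eta^\sigma|}{\jb\xi^s+\jb\eta^s}\le|\xi-\eta|^\sigma\jb\eta^{-s}.
\]
So \eqref{young} gives $|\chi w|_s\le|\chi z|_0+C|w|_{-s}\le C\Gamma$. Taking $\chi=\theta$ and then $\chi=a$, we get
\[
{\rm E}_3\le(\theta w,w)\le|\theta w|_s|w|_{-s}\le C\Gamma^2,\qquad
|v_2|_s\le|aw|_s+|z|_{-2\mu}\le C\Gamma .
\]
Finally, $|{\rm E}_4|\le|g|_s(|v_1|_s+|w|_{-s})\le2|g|_s\Gamma$.

Altogether, $|v|_s\le C\Gamma$ and $\d_tN\le C(\Gamma^2+|g|_s^2)$. With \eqref{E1}, this proves Proposition~\ref{prop.key}.\qed

\subsection{The nonlinear term}

Fix $\rho$ with $W_{\tau_0}(u_0)<\rho<\rho_*$. Suppose that $\tau_0/2\le\tau<\tau_0$ and $W_\tau(u)\le\rho$. We have $W_\tau(F_k)\le CM_k$ by \eqref{wiener}. We also have $\|F_k\|_{\tau,s}\le(\tau_0-\tau)^{-1/2}M_k$, because $\lambda^{1/2}e^{-\delta\lambda}\le\delta^{-1/2}$. Apply the product estimate of Lemma~\ref{lem.product} to each term $F_ku^ku$, and use \eqref{wiener} for $u$. Since $\sum(|k|+2)^2M_k\rho^{|k|}$ converges, we obtain
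\begin{equation}\label{nonlinear}
\|F(u)u\|_{\tau,s}^2\le C_\rho\Big(\|u\|_{\tau,s}^2+\frac{\|u\|_{\tau,0}^2}{\tau_0-\tau}\Big).
\end{equation}
The submultiplicativity of $W_\tau$ and \eqref{wiener} give likewise
\begin{equation}\label{velocity}
W_\tau\big(A\d_xu+F(u)u\big)\le C_\rho\|u\|_{\tau,0}.
\end{equation}

\subsection{Conclusion}

The link between $N$ and $E$ is the dual norm, at a given time $t$,
\[
|f|_*=\sup\big\{|(f,\varphi)|\ :\ \varphi\in L^2,\ (H\varphi,\varphi)\le1\big\}.
\]
By the Cauchy--Schwarz inequality, the same supremum over $\varphi\in X$ equals $(H_n^{-1}Pf,Pf)^{1/2}$. Lemma~\ref{lem.compare} below compares $|f|_*$ with $|\op(b)f|_0$.

\subsubsection{Uniform bounds}

Let $u^n$ be the maximal solution of \eqref{linear} with $f=F(u^n)u^n$ and $u^n(0)=Pu_0$. This is an ordinary differential equation in $X^2$. Its right-hand side is bounded and Lipschitz on bounded sets on which $W_0$ stays below a number less than $\rho_*$. Let $\cN$ be the energy of $u^n$. By Lemma~\ref{lem.compare}(ii), $\cN(0,\tau_0)\le CE_0$.

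Wherever $\tau_0/2\le\tau<\tau_0$ and $W_\tau(u^n(t))\le\rho$, Proposition~\ref{prop.key}, \eqref{lowerN} and \eqref{nonlinear} give
\begin{equation}\label{transport}
\d_t\cN\le K\Big(\d_\tau\cN+\frac{\cN}{\tau_0-\tau}\Big)
\end{equation}
for every $K$ large enough in terms of $\rho$. Set $\bm\tau=4K$ and fix $t_1\in(0,T_*]$. To avoid the singularity at $\tau=\tau_0$, we follow the line
\[
\tau(t)=\tau_0-K(t_1+t)\in[\tau_0/2,\tau_0),\qquad 0\le t\le t_1 .
\]
As long as $u^n$ exists and $W_{\tau(t)}(u^n(t))\le\rho$, inequality \eqref{transport} says that $\cN(t,\tau(t))/(t_1+t)$ is nonincreasing. Hence
\begin{equation}\label{two}
\cN(t,\tau(t))\le2\,\cN(0,\tau(0))\le2\,\cN(0,\tau_0)\le CE_0 ,
\end{equation}
with $C$ independent of $K$. We now integrate \eqref{velocity} in time, using \eqref{lowerN}, \eqref{two} and $t\le\tau_0/K$:
\[
W_{\tau(t)}(u^n(t))\le W_{\tau_0}(u_0)+C_\rho E_0^{1/2}\tau_0/K .
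\]
Choose $K$, independently of $n$ and $t_1$, so large that the right-hand side is less than $\rho$. By continuity, $u^n$ then exists and satisfies \eqref{two} on all of $[0,t_1]$.

The time $t_1$ is arbitrary, and $\tau(t_1)$ is at least $\tau_0/2$ and at least $\tau_0-\bm\tau t_1$. By monotonicity in $\tau$, for all $t\in[0,T_*]$,
\begin{equation}\label{uniform}
N(t,\tau_0-\bm\tau t)+\|u^n(t)\|_{\tau_0/2,0}^2\le CE_0,\qquad W_{\tau_0/2}(u^n(t))\le\rho .
\end{equation}

\subsubsection{Passage to the limit}

By \eqref{uniform} and the equation, $u^n$, $\d_xu^n$ and $\d_tu^n$ are bounded in $L^2\cap L^\infty$, uniformly in $t$. A subsequence therefore converges locally uniformly, and weakly in $L^2$ at each time, to a solution $u$ of \eqref{system} with datum $u_0$. The limit is Lipschitz in $L^2$, bounded in $\cG^\sigma_{\tau_0/2}$, and satisfies $W_{\tau_0/2}(u)\le\rho$. By interpolation, it is continuous in $\cG^\sigma_\tau$ for all $\tau<\tau_0/2$.

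Fix $t$, and let $\tau=\tau_0-\bm\tau t$. The functions $v^n=e^{\tau D^\sigma}u^n(t)$ are bounded in $L^2$ and converge weakly to $v=e^{\tau D^\sigma}u(t)$. If $\varphi$ has bounded spectrum and $n$ is large, then \eqref{uniform} gives $|(v_2^n,\varphi)|^2\le CE_0\,(H\varphi,\varphi)$. Such $\varphi$ are dense in $L^2$, so $|v_1|_0^2+|v_2|_*^2\le CE_0$. Lemma~\ref{lem.compare}(i) now gives \eqref{estimate}.

\subsubsection{Uniqueness}

Let $\tilde u$ be a Gevrey solution, with $\tau_1<\tau_0/2$ without loss of generality, and suppose $\tilde u(t_0)=u(t_0)$. It suffices to show that $d=\tilde u-u$ vanishes at slightly later times. At these times, by continuity, $W_{\tau_1}(u)$ and $W_{\tau_1}(\tilde u)$ stay below some $\rho'<\rho_*$.

The function $Pd$ solves \eqref{linear} with $f=A\d_x(1-P)d+F(\tilde u)\tilde u-F(u)u$. Write each difference of monomials as a sum of products containing a component of $d$. Then Lemma~\ref{lem.product} and \eqref{wiener} give, as $n\to\infty$ and uniformly for $\tau_1/4\le\tau\le\tau_1/2$,
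\[
\|f\|_{\tau,s}\le C'\|d\|_{\tau,s}+C'\|(1-P)d\|_{\tau,s+1}\le C'\|Pd\|_{\tau,s}+o(1).
\]
By Proposition~\ref{prop.key}, the energy of $Pd$ satisfies $\d_t\cN\le K'\d_\tau\cN+o(1)$, with $K'$ independent of $n$. It vanishes at $t_0$, so $\cN(t,\tau_1/2-K'(t-t_0))=o(1)$ for small $t-t_0\ge0$. By \eqref{lowerN}, $d(t)=0$. This completes the proof of Theorem~\ref{main}.\qed

\section{Pseudo-differential tools}

Let $S^m$ be the classical class $S^m_{1,1/2}$, defined by $|\d_x^j\d_\xi^kp|\le C_{jk}\jb\xi^{m+j/2-k}$. We use the following standard facts; see \cite[Chapter~2]{Fo} or \cite[Chapter~XVIII]{Ho}. All bounds are uniform on bounded sets of symbols.
\begin{itemize}
\item If $p\in S^m$, then $\op(p)$ preserves the Schwartz space and is bounded from the Sobolev space of order $r+m$ to that of order $r$, for every $r$. It is symmetric if $p$ is real.
\item If moreover $q\in S^{m'}$ and the Poisson bracket $\{p,q\}$ vanishes, then $\op(p)\op(q)-\op(pq)$ has a symbol in $S^{m+m'-1}$.
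\end{itemize}

\begin{lemma}[Comparison of the energies]\label{lem.compare}
Let $f\in L^2$.
\begin{enumerate}
\item[\rm(i)] For $t\in[0,T]$, we have $|\op(b)f|_0\le C|f|_*$.
\item[\rm(ii)] For $t=0$, if $e^{-\tau_0D^\sigma}f$ is supported in a compact interval $I$, then $|f|_*\le C_I|\op(b)f|_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The symbol $h=a+\jb\xi^{-2\mu}$ is at least $\jb\xi^{-1}$, and $|\d_xa|\le Ch^{1/2}$. Hence $|\d_x^j\d_\xi^kh|\le C_{jk}\,h\,\jb\xi^{j/2-k}$. By the chain rule, the same bounds hold with $h$ replaced on both sides by any power of $h$. Thus $h^{1/2}\in S^0$ and $b\in S^\mu$. Put $Q=\op(h^{1/2})$ and $B=\op(b)$. Powers of $h$ Poisson commute, so
\[
Q^2=H+R_1,\qquad QB=1+R_2,
\]
where $R_1$ has order $-1\le-2\mu$ and $R_2$ has order $-\sigma\le-\mu$.

For a Schwartz function $\psi$, it follows that
\[
(HB\psi,B\psi)\le|QB\psi|_0^2+C|B\psi|_{-\mu}^2\le C|\psi|_0^2 .
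\]
So $|(Bf,\psi)|=|(f,B\psi)|\le C|f|_*|\psi|_0$, which is (i).

Next, $|Q\varphi|_0^2\le(H\varphi,\varphi)+C|\varphi|_{-\mu}^2\le C(H\varphi,\varphi)$. The identity $f=QBf-R_2f$ therefore gives
\begin{equation}\label{apriori}
|f|_*\le C\big(|Bf|_0+|f|_0\big),\qquad |f|_0\le C\big(|Bf|_0+|f|_{-\sigma}\big).
\end{equation}
For (ii), it remains to prove $|f|_0\le C_I|Bf|_0$. Positivity of $b$ does not by itself make $B$ injective, so we use the support condition.

Suppose that $|f_j|_0=1$ and $|Bf_j|_0\to0$, with $y_j=e^{-\tau_0D^\sigma}f_j$ supported in $I$. After extraction, $f_j$ converges weakly to some $f=e^{\tau_0D^\sigma}y$, with $y$ supported in $I$ and $Bf=0$. Since $\hat y_j\to\hat y$ pointwise and boundedly, $|f_j-f|_{-\sigma}\to0$. By \eqref{apriori}, $f\ne0$. Also $f=-R_2f$, so $f$ lies in every Sobolev space.

The function $q=b-\jb\xi^\mu$ has compact support in $x$. On the Fourier side, $Bf=0$ reads
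\begin{equation}\label{branch}
\jb\xi^\mu e^{\tau_0\jb\xi^\sigma}\hat y(\xi)=-\frac1{2\pi}\iint e^{-ix(\xi-\eta)}\,q\Big(x,\frac{\xi+\eta}2\Big)\hat f(\eta)\,dx\,d\eta .
\end{equation}
For $|{\rm Im}\,\zeta|<1$, both $1+\zeta^2$ and $(1+\zeta^2)^{-\mu}$ have positive real part. As $a\ge0$, the function $q(x,\zeta)$ is holomorphic in this strip and bounded by $2|1+\zeta^2|^{\mu/2}$. So the right-hand side of \eqref{branch} is holomorphic for $|{\rm Im}\,\xi|<2$, and \eqref{branch} holds for $|{\rm Im}\,\xi|<1$.

The entire function $\hat y\not\equiv0$ vanishes at $i$ to some finite order $m\ge0$. As $\xi\to i$ within the smaller strip, the modulus of the left-hand side is comparable to $|\xi-i|^{m+\mu/2}$. The exponent is not an integer, which contradicts holomorphy at $i$.
\end{proof}

\section{Appendix: two lemmas of real analysis}

\subsection{Glaeser-type inequalities}

\begin{lemma}\label{lem.glaeser}
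Under Assumption~\ref{hyp.a}, the bounds \eqref{facts} hold on $[0,T]$ for every $\tau'\in(0,\underline\tau)$.
\end{lemma}

\begin{proof}
Let $M$ be a large constant. For all real $\delta$, we have $0\le a(t,x+\delta)\le a+\delta\,\d_xa+M\delta^2$. Hence $(\d_xa)^2\le4Ma$, which is Glaeser's inequality. The same argument works forward in time: $0\le a+\delta\,\d_ta+M\delta^2$ for $0\le\delta\le T'-T$. The choice $\delta=\theta/2M$ is allowed for large $M$ and gives $\theta^2\le4Ma$.

Next, $\theta+Mx^2$ is the maximum of two convex functions of $x$, so $\d_x^2\theta$ is a measure bounded below by $-2M$. It has integral zero and is supported in a fixed interval, so its total variation is bounded. Hence $|\hat\theta(\zeta)|\le C\jb\zeta^{-2}$.

Finally, $|\zeta|^k|\hat a|\le CR^kk!^{1/\sigma}$ gives $|\hat a|^\sigma(|\zeta|/R)^{\sigma k}/k!\le C^\sigma$. Multiply by $(\tau'/\underline\tau)^k$ and sum over $k$. The result is that $|\hat a|^\sigma e^{\sigma\tau'|\zeta|^\sigma}$ is bounded.
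\end{proof}

\subsection{Products in Gevrey spaces}

\begin{lemma}\label{lem.product}
For $\tau\ge0$,
\[
\|f_1\cdots f_m\|_{\tau,s}\le m\sum_{j=1}^m\|f_j\|_{\tau,s}\prod_{i\ne j}W_\tau(f_i).
\]
\end{lemma}

\begin{proof}
Let $\xi=\xi_1+\dots+\xi_m$, with $|\xi_j|$ the largest of the $|\xi_i|$. Then $\jb\xi\le\jb{\xi_j}+\sum_{i\ne j}|\xi_i|\le m\jb{\xi_j}$. By concavity,
\[
\jb\xi^\sigma\le\jb{\xi_j}^\sigma+\sigma\jb{\xi_j}^{\sigma-1}\sum_{i\ne j}|\xi_i|\le\jb{\xi_j}^\sigma+\sigma\sum_{i\ne j}\jb{\xi_i}^\sigma .
\]
Split the convolution $\hat f_1*\dots*\hat f_m$ according to the value of $j$, and apply Young's inequality to each part.
\end{proof}

\end{document}
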